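\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Sec}{\operatorname{\Gamma}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pa}{\partial}
\newcommand{\jet}{\mathbf{t}}
\newcommand{\tto}{\rightrightarrows}
\newcommand{\lift}[2]{{#1}^{\langle #2\rangle}}
\newcommand{\Tc}{\check{\T}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
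\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Lie Theory of Higher Algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{higher algebroid} in the sense of Jóźwikowski and Rotkiewicz is a graded bundle with a vector bundle comorphism modelled on the canonical flip $\T^k\T M\to\T\T^kM$. We solve the integration problem for these structures in every order. We define higher-order groupoids, construct their Lie functor by a reduction procedure, and prove Lie's three theorems. A Lie higher algebroid turns out to be integrable exactly when its underlying Lie algebroid is. With no integrability assumption, we show that the Lie higher algebroids are precisely the quotients of subalgebroids of higher tangent bundles. As applications, we prove Rotkiewicz's conjecture on the canonical map $\Theta^k$ for all $k$, and we reduce variational calculus on a Lie higher algebroid to the classical one. Finally, ordinary Lie groupoids over the same base account for all integrable Lie higher algebroids in the transitive case, but not in general.
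\end{abstract}

\paragraph*{MSC 2020:} 58A20, 58H05, 22A22, 53D17, 70H50

\paragraph*{Keywords:} higher algebroids, integration, graded bundles, weighted groupoids, higher tangent bundles, higher-order variational calculus

\tableofcontents

\section{Introduction}

Lie algebroids are what remains of tangent bundles after a reduction by symmetries. Their Lie theory makes this precise. Every Lie algebroid is obtained from the tangent bundle of the source fibration of a local Lie groupoid by dividing out right translations, and the obstructions to finding a global groupoid are known \cite{CF03}.

In \cite{JR18}, Jóźwikowski and Rotkiewicz proposed structures meant to stand in the same relation to the higher tangent bundles $\T^kM$. A \emph{higher algebroid} (HA, for short) of order $k$ is a graded bundle $E^k\to M$ with a comorphism $\kappa^k$ from $\T^kA$ to $\T E^k$, where $A=E^1$ is the order-one reduction of $E^k$. In variational calculus, $\kappa^k$ turns the $k$-jet of a virtual displacement into a variation of a trajectory. The axioms of a \emph{Lie} HA were abstracted from the bundles $\cA^k(\G)=\T^k_M\G^\alpha$ attached to Lie groupoids $\G$ \cite{JR15}.

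These axioms allow many more examples than the bundles $\cA^k(\G)$. Rotkiewicz \cite{Rot24} showed that a Lie HA of order two amounts to a two-term representation up to homotopy of $A$ with a special morphism to the adjoint representation. It was not known whether such HAs arise from a reduction at all, nor what their global counterparts are. The problem of finding higher-order groupoids and relating them to HAs is posed in \cite[Section~3.3]{Rot24}. The same paper constructs a map $\Theta^k:A^{[k]}\to E^k$ from the prolongation of $A$, conjectures that it is a morphism of HAs whenever $E^k$ is Lie, and verifies this for $k=2$.

\paragraph{Our results.}
The main results are Theorems~\ref{th:Lie} and~\ref{th:real}. The first gives, for every $k$, an equivalence of categories
\[
\fbox{\parbox{4.9cm}{\centering saturated, source-simply connected $k$-th order groupoids}}
\ \xrightarrow[\ \simeq\ ]{\ \cA^k\ }\
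\fbox{\parbox{4.9cm}{\centering Lie HAs of order $k$ whose Lie algebroid $A$ is integrable}}
\]
The second does not depend on our choice of global objects. It says that \emph{a skew HA is Lie if and only if it is a quotient of a subalgebroid of a higher tangent bundle}, and that the quotient map can be chosen complete if and only if $A$ is integrable. Thus the Lie axiom describes exactly what can be obtained from higher tangent bundles by imposing constraints and reducing.

\subparagraph{Higher-order groupoids.}
A $k$-th order groupoid is a graded Lie groupoid $\cH\tto K$ with no coordinates of weight one, together with a morphism $\Phi:\cH\to\T^k\G$ that is injective on cores. Here $\G$ is the weight-zero part of $\cH$ (Definition~\ref{df:HG}). Its HA is the orbit space
\[
\cA^k(\cH)=(\T^k\G\times_{\T^kM}K)/\cH .
\]
For $\cH=\G$ this is the original construction of $\cA^k(\G)$, and first-order groupoids are just Lie groupoids. For $k=2$ we obtain the global form of the main theorem of \cite{Rot24} (Corollary~\ref{cor:two}). In particular, the obstructions to integrating VB-algebroids found in \cite{BCO18} add nothing to those of $A$ when the VB-algebroid comes from a HA.

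\subparagraph{Map $\Theta^k$.}
We prove the conjecture of \cite{Rot24} in all orders (Theorem~\ref{th:Theta}). When $A$ is integrable, $\Theta^k$ is the orbit map of an action of $\T^k\G$ through the zero section. In general it exhibits prolongation as the left adjoint of the functor $E^k\mapsto E^1$.

\subparagraph{Variational calculus.}
An admissible curve in an integrable Lie HA decomposes uniquely into a curve in a source fibre of $\G$ and a curve of parameters, and admissible variations do not change the latter. This determines all homotopy classes of admissible curves. It also identifies the equations of motion with classical higher-order Euler--Lagrange equations (Theorem~\ref{th:var}).

\subparagraph{HAs and ordinary groupoids.}
If $A$ is transitive and integrable, for instance a Lie algebra, then every Lie HA over $A$ is a quotient of a subalgebroid of $\cA^k(\G')$ for an ordinary Lie groupoid $\G'$ over the same base. An example built from a lattice in $\mathrm{Sp}(4,\R)$ shows that this fails without transitivity (Theorem~\ref{th:Ado}). For a simple Lie algebra, the quotients of its prolongation over the same Lie algebra are classified by numerical semigroups (Example~\ref{ex:semigroups}).

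\paragraph{Organization of the paper.}
Section~\ref{sec:pre} fixes notation and recalls what we need about graded bundles, actions and HAs. Section~\ref{sec:int} contains the results. We first integrate $\kappa^k$ to an action of $\T^k\G$, then construct the Lie functor and prove the two main theorems, and finally turn to the applications. Three auxiliary lemmas, all essentially known, are proved in the Appendix.

\paragraph{Historical remarks.}
The bundles $\cA^k(\G)$ and their variational calculus were studied in \cite{JR13,JR15,Mtz15}. Subalgebroids and a class of quotients of $\cA^k(G)$, for a Lie group $G$, appear in \cite[Section~6]{JR18}. Weighted groupoids are due to Bruce, Grabowska and Grabowski \cite{BGG15}, who used them to integrate weighted Lie algebroids, a different notion from HAs. For order one see \cite{BCH16}, and for weighted actions see \cite{Bru19,GGR22}. Two-term representations up to homotopy were integrated in \cite{BCO18,BO19}.

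We use three tools from the first-order theory: the integration of complete actions and comorphisms \cite{MM02,CF04,CDW13}, local integration \cite{CF03,CMS20}, and the integrability criterion of \cite{CF03}. Theorem~\ref{th:real} is modelled on the characterization of integrable Poisson manifolds by complete symplectic realizations \cite{CF04}.

\section{Preliminaries}\label{sec:pre}

Manifolds are Hausdorff, with the usual exception of the arrow spaces of Lie groupoids and of spaces built from them. Bases and source fibres of Lie groupoids are always Hausdorff. Simply connected spaces are connected.

\subsection{Graded bundles}

A \emph{graded bundle} $E\to M$ of order $k$ has fibres $\R^n$, fibre coordinates of weights in $\{1,\dots,k\}$, and polynomial transition maps preserving the weights \cite{GR12}. The map $h_t$, $t\in\R$, multiplies a coordinate of weight $j$ by $t^j$, and $\Delta=\frac{\dd}{\dd t}\big|_{t=1}h_t$ is the weight vector field. A \emph{morphism} is a smooth map commuting with all $h_t$. It is automatically polynomial on the fibres and preserves weights. The basic example is the bundle $\T^kN$ of $k$-jets $[c]_k$ at $0$ of curves $c$ in $N$. The $k$-th tangent lift of $c$ is denoted by $\jet^kc$.

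We identify $M$ with the zero section $x\mapsto 0_x$. Forgetting the coordinates of weight greater than one gives a vector bundle $E^1$, the \emph{order-one reduction} of $E$. We write $e^0\in M$ and $e^1\in E^1$ for the projections of $e\in E$, and $f^0$, $f^1$ for the maps induced by a morphism $f$. The graded subbundle
\[
\check E=\{e\in E: e^1=0\}
\]
is preserved by morphisms. For $E=\T^kN$ we denote it by $\Tc^kN$.

Along the zero section the maps $\T h_t$ give a splitting
\[
\T E|_M=\T M\oplus\gr E,\qquad \gr E=E_{(1)}\oplus\dots\oplus E_{(k)},
\]
where $E_{(j)}$ has weight $j$ and $E_{(1)}=E^1$. The derivative of a morphism $f$ restricts to a map $\gr f$. We identify $(\T^kN)_{(j)}$ with $\T N$, matching $[c]_1$ with $\pa_u|_{u=0}[t\mapsto c(ut^j)]_k$. Finally, $\cP_j(E)$ denotes the vector bundle whose sections are the functions of weight $j$ on $E$. Differentiation along $M$ is a surjective map $\cP_j(E)\to E_{(j)}^*$.

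\begin{lem}\label{l:gr}
Let $f:E\to F$ be a morphism of graded bundles.
\begin{enumerate}[(i)]
\item Suppose that $f^0$ is a diffeomorphism. If $\gr f$ is fibrewise bijective, then $f$ is an isomorphism. If $\gr f$ is fibrewise injective, then $f$ is an embedding onto a graded subbundle.
\item The map $f$ is a submersion if and only if $f^0$ is a submersion and $\gr f$ is fibrewise surjective. In this case $f$ maps fibres onto fibres, and its fibre product with any morphism $E'\to F$ is a graded bundle.
\item If the base of $E$ is Hausdorff, there is an isomorphism $E\simeq\gr E$ inducing the identity on $\gr E$.
\end{enumerate}
\end{lem}
The proof is given in the Appendix.

\subsection{Weighted groupoids}

The source and target of any groupoid are denoted by $\alpha$ and $\beta$. The Lie algebroid $A$ of $\G\tto M$ is defined by right-invariant vector fields tangent to the source fibres $\G^\alpha_x$. An \emph{$A$-path} is a curve $a$ in $A$ such that $\sharp a$ is the velocity of the base curve, where $\sharp$ is the anchor. The $A$-paths are exactly the right derivatives $\dot gg^{-1}$ of curves $g$ in source fibres, and $g(0)$ can be any arrow ending at the initial base point \cite{CF03}.

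A \emph{weighted groupoid} \cite{BGG15} is a Lie groupoid $\cH\tto K$ such that $\cH\to\G$ and $K\to M$ are graded bundles and every $h_t$ is a groupoid morphism. Then $\G\tto M$ is a Lie groupoid, the \emph{weight-zero part} of $\cH$. By Lemma~\ref{l:gr}(ii),
\begin{equation}\label{e:double}
(h_0,\alpha):\cH\to\G\times_MK
\end{equation}
is a surjective submersion. By the local form in the proof of that lemma, a source fibre of $\cH$ is a locally trivial bundle with fibre $\R^m$ over a source fibre of $\G$. So $\cH$ is source-simply connected if and only if $\G$ is. The \emph{cores} of $\cH$ are the vector bundles
\[
B_j=\ker\big(\gr\alpha:\cH_{(j)}|_M\to K_{(j)}\big),\qquad j\geq1 .
\]

Pointwise multiplication of curves makes $\T^k\G\tto\T^kM$ a weighted groupoid, whose cores $B_1,\dots,B_k$ all equal $A$. It contains $\Tc^k\G$ as a weighted subgroupoid. Its Lie algebroid is the tangent lift $\T^kA\to\T^kM$: if $\alpha(g(t,u))$ does not depend on $u$, then the right derivative of $u\mapsto[g(\cdot,u)]_k$ is $[(\pa_ug)g^{-1}]_k$. For $s\in\Sec(A)$ let $t^js$ be the section
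\[
[c]_k\longmapsto[t\mapsto t^js(c(t))]_k
\]
of $\T^kA$. These sections span $\T^kA$, and $[t^is,t^js']=t^{i+j}[s,s']$.

\subsection{Actions of Lie algebroids}

An \emph{action} of a Lie algebroid $D\to X$ on a map $\mu:E\to X$ is a smooth family of linear maps $\kappa_e:D_{\mu(e)}\to\T_eE$ such that $\T\mu\circ\kappa_e$ is the anchor and the induced map from $\Sec(D)$ to vector fields preserves brackets. By the Leibniz rule it suffices to check the last condition on sections spanning $D$.

A \emph{lift} of a $D$-path $b$ is a curve $e$ in $E$ such that $\mu\circ e$ is the base curve of $b$ and $\dot e=\kappa_e(b)$. A lift is determined by its initial point. The action is \emph{complete} if every $D$-path $b:[0,1]\to D$ has a lift starting at any given point over its initial base point. A left action of a Lie groupoid differentiates to a complete action, the lifts of $\dot\gamma\gamma^{-1}$ being the curves $\gamma(u)\cdot e$.

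\begin{lem}[cf.\ \cite{MM02,CF04,CDW13}]\label{l:act}
Let $\cL$ be a source-simply connected Lie groupoid with Lie algebroid $D$.
\begin{enumerate}[(i)]
\item Every complete action of $D$ is the derivative of a unique action of $\cL$.
\item Let $\cL$ act on $E$, let a Lie groupoid $\cL'$ act on $E'$, and let $f:\cL\to\cL'$ be a morphism. A map $\psi:E\to E'$ covering the base map of $f$ is $f$-equivariant if and only if it intertwines the infinitesimal actions.
\end{enumerate}
\end{lem}
The proof is recalled in the Appendix.

\subsection{Higher algebroids}

We write the comorphisms of \cite{JR18,Rot24} as families of linear maps. All HAs in this paper are skew.

\begin{df}[\cite{JR18}]
A \emph{higher algebroid} of order $k$ is a graded bundle $E^k\to M$ of order $k$, with $A=E^1$, together with a morphism $\sharp^k:E^k\to\T^kM$ over $\id_M$ and a smooth family of linear maps
\[
\kappa^k_e:(\T^kA)_{\sharp^k(e)}\to\T_eE^k,\qquad \T h_t\circ\kappa^k_e=\kappa^k_{h_t(e)}\circ h_t .
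\]
The order-one reduction of $\kappa^k$ is required to be the comorphism $\kappa_A$ of a skew algebroid structure on $A$. A \emph{morphism of HAs} is a morphism $\psi$ of graded bundles satisfying
\begin{equation}\label{e:mor}
\sharp^k\circ\psi=\T^k\psi^0\circ\sharp^k,\qquad
\T\psi\circ\kappa^k_e=\kappa^k_{\psi(e)}\circ\T^k\psi^1 .
\end{equation}
\end{df}

For $k=1$, condition \eqref{e:mor} defines algebroid morphisms, so $\psi^1$ is always one. The bundle $\T^kN$ is a HA with $\sharp^k=\id$ and with the canonical flip $\kappa^k_N$.

The \emph{algebroid lift} $\lift{s}{-j}$ of $s\in\Sec(A)$ is the vector field which $\kappa^k$ assigns to $t^js$. It has weight $-j$, and
\begin{equation}\label{e:core}
\lift{s}{-1}(0_x)=s(x)\in E^k_{(1)} .
\end{equation}
By \cite[Proposition~4.9]{JR18} and \cite[Theorem~2.11]{Rot24}, a HA is \emph{Lie} if and only if $A$ is a Lie algebroid and
\begin{equation}\label{e:Lie}
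\lift{s}{-j}\ \text{ is $\sharp^k$-related to }\ \lift{(\sharp s)}{-j},\qquad
[\lift{s_1}{-i},\lift{s_2}{-j}]=\lift{[s_1,s_2]}{-i-j}.
\end{equation}
Here lifts of weight below $-k$ are zero. Equivalently, \emph{$\kappa^k$ is an action of the Lie algebroid $\T^kA$ on $\sharp^k$.}

\subsection{Prolongations}

Let $\cA^k(\G)$ be the bundle of $k$-jets of curves in source fibres that start at units. The groupoid $\T^k\G$ acts on it along $\T^k\beta$ by
\begin{equation}\label{e:can}
(\gamma,\delta)\longmapsto\gamma\,\delta\,(\gamma^0)^{-1}.
\end{equation}
The derivative of this action is the HA structure of \cite{JR15}. Indeed, for a family $g(t,u)$ in a source fibre, that structure sends $[(\pa_ug)g^{-1}]_k$ to $\pa_u[t\mapsto g(t,u)g(0,u)^{-1}]_k$, both taken at $u=0$. This is the derivative of \eqref{e:can} for $\gamma_u=[g(t,u)g(t,0)^{-1}]_k$ and $\delta=[g(t,0)g(0,0)^{-1}]_k$.

For any Lie algebroid $A$, the \emph{prolongation} $A^{[k]}\subset\T^{k-1}A$ consists of the $(k-1)$-jets of $A$-paths. We use the following facts from \cite{JR15,JR18}. The prolongation is a Lie HA with order-one reduction $A$. A Lie algebroid morphism $\pi$ induces a morphism of HAs $\pi^{[k]}$, the restriction of $\T^{k-1}\pi$. If $\G$ integrates $A$, then $[g]_k\mapsto[\dot gg^{-1}]_{k-1}$ is an isomorphism of HAs $\cA^k(\G)\simeq A^{[k]}$.

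\section{Integration of higher algebroids}\label{sec:int}

In this section $A$ denotes the order-one reduction of the HA under discussion. When a Lie groupoid $\G\tto M$ is given, $A$ is its Lie algebroid.

\subsection{Actions of the higher tangent groupoid}

Let $\T^k\G$ act on a graded bundle $E^k\to M$ of order $k$, along a morphism $\sharp^k:E^k\to\T^kM$ over $\id_M$. The action is \emph{weighted} if $h_t(\gamma\cdot e)=h_t(\gamma)\cdot h_t(e)$. Taking $t=0$ then gives $g\cdot0_{\alpha(g)}=0_{\beta(g)}$ for $g\in\G$. Hence the \emph{orbit map}
\[
\theta:\cA^k(\G)\to E^k,\qquad\theta(\delta)=\delta\cdot0_x\quad\text{for }\delta\in\cA^k(\G)_x,
\]
is a morphism of graded bundles, equivariant for the action \eqref{e:can}.

\begin{df}
A weighted action of $\T^k\G$ on $E^k$ is \emph{normalized} if $E^1=A$ and $\theta^1=\id_A$.
\end{df}

\begin{prop}\label{p:action}
(a) The derivative of a normalized action is a Lie HA with order-one reduction $A$, and $\theta$ is a morphism of HAs.

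(b) If $\G$ is source-simply connected, then every Lie HA of order $k$ with order-one reduction $A$ is the derivative of a unique normalized action.
\end{prop}

\begin{proof}
(a) The derivative $\kappa^k$ is an action of $\T^kA$ compatible with the maps $h_t$. The map $\theta$ intertwines the comorphism of $\cA^k(\G)$ with $\kappa^k$. Reducing to order one and using $\theta^1=\id_A$, we get $\kappa^1=\kappa_A$. Both claims follow.

(b) We first show that the action $\kappa^k$ is complete. Let $b(u)$ be a $\T^kA$-path, lying over $m(u)\in\T^kM$ and $x(u)\in M$. After subdividing the interval, we may assume that $x(u)$ stays in the domain of a graded chart of $E^k$ and of a frame $(s_i)$ of $A$. Write
\[
b(u)=\sum c_{ij}(u)\,(t^js_i)(m(u)),\qquad X_u=\sum c_{ij}(u)\,\lift{s_i}{-j}.
\]
Let $y_w$ be the vector of fibre coordinates of weight $w$. All summands of $X_u$ have non-positive weight, so its integral curves satisfy equations of the form
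\[
\dot x=\sum c_{i0}(u)\,\sharp s_i(x),\qquad
\dot y_w=L_w(u,x)\,y_w+R_w(u,x,y_1,\dots,y_{w-1}).
\]
The first equation is solved by $x(u)$. Taken in the order $w=1,\dots,k$, the others are inhomogeneous linear equations, so their solutions exist on the whole interval. By \eqref{e:Lie}, $X_u$ is $\sharp^k$-related to the anchor of $\sum c_{ij}(u)t^js_i$, of which $m$ is an integral curve. Hence an integral curve of $X_u$ that starts over $m$ stays over $m$, and it is a lift of $b$.

The groupoid $\T^k\G$ is source-simply connected, so Lemma~\ref{l:act}(i) integrates $\kappa^k$ uniquely. Part (ii) of the lemma, applied to the maps $h_t$, shows that the resulting action is weighted. Since $\theta$ is equivariant and fixes the zero section, $\T\theta$ sends the vector $\lift{s}{-1}(0_x)$ on $\cA^k(\G)$ to the vector $\lift{s}{-1}(0_x)$ on $E^k$. By \eqref{e:core}, $\theta^1=\id_A$.
\end{proof}

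\subsection{Higher-order groupoids and the Lie functor}

\begin{df}\label{df:HG}
A \emph{$k$-th order groupoid} is a weighted groupoid $\cH\tto K$ of order $k$, with weight-zero part $\G\tto M$, together with a morphism of weighted groupoids $\Phi:\cH\to\T^k\G$ such that
\begin{enumerate}[(i)]
\item $\cH$ has no coordinates of weight one;
\item $\Phi^0=\id_\G$, and the induced maps of cores $\Phi_j:B_j\to A$ are injective.
\end{enumerate}
It is \emph{saturated} if $\Phi_2,\dots,\Phi_k$ are bijective. A \emph{morphism} $(\cH,\Phi)\to(\cH',\Phi')$ is a morphism $F$ of weighted groupoids with $\Phi'\circ F=\T^kF^0\circ\Phi$.
\end{df}

Let $\phi:K\to\T^kM$ be the map induced by $\Phi$ on objects, and put
\[
P=\{(\gamma,z)\in\T^k\G\times K:\alpha(\gamma)=\phi(z)\}.
\]
This is a graded bundle over $\G$. The groupoid $\T^k\G$ acts on $P$ by left multiplication in the first factor. The groupoid $\cH$ acts on $P$ by
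\[
\eta\cdot(\gamma,z)=\big(\gamma\,\Phi(\eta)^{-1},\beta(\eta)\big),\qquad\alpha(\eta)=z .
\]
The two actions commute and are compatible with the maps $h_t$.

\begin{thm}[the Lie functor]\label{th:functor}
The orbit space $\cA^k(\cH)=P/\cH$ is a graded bundle of order $k$ over $M$, and the projection $\RR:P\to\cA^k(\cH)$ is a principal $\cH$-bundle. The induced action of $\T^k\G$ is normalized, after identifying the order-one reduction with $A$ by $\theta^1$. This defines a functor $\cA^k$ from $k$-th order groupoids to Lie HAs.
\end{thm}

\begin{proof}
We construct a global slice. Let $P_M$ and $\cH_M$ be the restrictions of the graded bundles $P$ and $\cH$ to the units $M\subset\G$. The subgroupoid $\cH_M$ preserves $P_M$.

\emph{Step A.} The maps $\delta\mapsto(\delta,0)$ on $\cA^k(\G)$ and $z\mapsto(1_{\phi(z)},z)$ on $K$ identify $(P_M)_{(j)}$ with $A\oplus K_{(j)}$. In these terms, the derivative of the action of $\cH_M$ at the zero section is
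\[
\varrho_j:B_j\to A\oplus K_{(j)},\qquad\varrho_j(b)=\big(-\Phi_j(b),\T\beta(b)\big).
\]
It is injective by condition (ii). By Lemma~\ref{l:gr}(iii), there is a graded subbundle $S\subset P_M$ such that each $S_{(j)}$ is a complement of $\varrho_j(B_j)$. The action map
\begin{equation}\label{e:slice}
\cH_M\times_KS\to P_M
\end{equation}
is a morphism of graded bundles over $\id_M$. In weight $j$ it induces the map $B_j\oplus S_{(j)}\to(P_M)_{(j)}$, $(b,v)\mapsto\varrho_j(b)+v$, which is bijective. By Lemma~\ref{l:gr}(i), \eqref{e:slice} is an isomorphism.

\emph{Step B.} We claim that the action map $\cH\times_KS\to P$ is a diffeomorphism. Suppose that $\eta_1\cdot p_1=\eta_2\cdot p_2$ with $p_1,p_2\in S$. Applying $h_0$ gives $\eta_1^0=\eta_2^0$, so $\eta_2^{-1}\eta_1\in\cH_M$. Step A now gives $p_1=p_2$ and $\eta_1=\eta_2$.

Next, let $p=(\gamma,z)\in P$. Since \eqref{e:double} is a surjective submersion, there is an $\eta\in\cH$ with $\eta^0=\gamma^0$ and $\alpha(\eta)=z$, and locally it can be chosen to depend smoothly on $p$. Then $\eta\cdot p\in P_M$. By Step A, $\eta\cdot p=\eta'\cdot p'$ with $(\eta',p')\in\cH_M\times_KS$ depending smoothly on $p$. Thus $p=(\eta^{-1}\eta')\cdot p'$, which gives a smooth inverse.

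\emph{Step C.} It follows that $E^k=P/\cH$ is isomorphic to the graded bundle $S$, and that $\RR$ is a principal bundle. The smooth structure and the maps $h_t$ on $E^k$ are induced from $P$, so they do not depend on $S$. Moreover,
\begin{equation}\label{e:grE}
E^k_{(j)}=(A\oplus K_{(j)})/\varrho_j(B_j).
\end{equation}
The action of $\T^k\G$ descends to a weighted action on $E^k$, with $\sharp^k(\RR(\gamma,z))=\beta(\gamma)$ and $\theta(\delta)=\RR(\delta,0)$. By condition (i), $K_{(1)}=0$ and $B_1=0$, so $\theta^1$ is an isomorphism. By Proposition~\ref{p:action}(a), $E^k$ is a Lie HA.

A morphism $F$ induces the map $\RR(\gamma,z)\mapsto\RR'(\T^kF^0(\gamma),F(z))$. This map is $\T^kF^0$-equivariant and commutes with the maps $h_t$ and with the orbit maps. Hence its order-one reduction is the derivative of $F^0$, and it satisfies \eqref{e:mor}.
\end{proof}

\begin{ex}\label{ex:basic}
(a) A Lie groupoid $\G$, with the zero section as $\Phi$, is a $k$-th order groupoid for every $k$. Its HA is $\cA^k(\G)$. For $k=1$ there are no other examples.

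(b) Let $\G$ act, by graded isomorphisms of the fibres, on a graded bundle $K\to M$ with $K^1=0$. The action groupoid $\G\ltimes K$, with its projection to $\G\subset\T^k\G$, has the HA $\cA^k(\G)\times_MK$.

(c) The subgroupoid $\Tc^k\G\subset\T^k\G$ is saturated. By \eqref{e:grE} and Lemma~\ref{l:gr}(i), the map $e\mapsto(e^1,\sharp^ke)$ identifies its HA with $A\times_{\T M}\T^kM$.
\end{ex}

\subsection{Lie's theorems}

\begin{lem}\label{l:sat}
(a) Given a normalized action on $E^k$, the action groupoid $\cH_E=\Tc^k\G\ltimes\check E^k$, with its projection to $\T^k\G$, is a saturated $k$-th order groupoid. The map $\RR(\gamma,z)\mapsto\gamma\cdot z$ is an equivariant isomorphism $\cA^k(\cH_E)\simeq E^k$.

(b) Let $(\cH,\Phi)$ be a $k$-th order groupoid and $E^k=\cA^k(\cH)$. Then $\jmath(z)=\RR(1_{\phi(z)},z)$ embeds $K$ in $\check E^k$, and
\[
\cH\to\cH_E,\qquad\eta\mapsto\big(\Phi(\eta),\jmath(\alpha(\eta))\big),
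\]
is a morphism of $k$-th order groupoids and a weak equivalence of Lie groupoids. It is an isomorphism if and only if $\cH$ is saturated.
\end{lem}

\begin{proof}
For any $\cH$, formula \eqref{e:grE} shows that $\gr\jmath:K_{(j)}\to E^k_{(j)}$ is injective, and that it is bijective exactly when $\Phi_j$ is. So $\jmath$ is an embedding, and it is onto $\check E^k$ exactly when $\cH$ is saturated.

(a) The action map is a morphism of graded bundles, so $\Tc^k\G$ preserves $\check E^k$. The cores of $\cH_E$ are those of $\Tc^k\G$, so $\cH_E$ is saturated. The map in question is well defined and equivariant. It commutes with the orbit maps, so it is the identity in weight one. Its composition with $\jmath$ is the inclusion of $\check E^k$, so it induces bijections in the weights $j\geq2$. Lemma~\ref{l:gr}(i) applies.

(b) We have $\gamma\cdot\jmath(z)=\jmath(z')$ if and only if $\RR(\gamma,z)=\RR(1_{\phi(z')},z')$. Since $\RR$ is principal, this holds if and only if $\gamma=\Phi(\eta)$ for an arrow $\eta$ from $z$ to $z'$, which is then unique and depends smoothly on $(\gamma,z,z')$. So the given map is a fully faithful morphism. The map $\Tc^k\G\times_{\T^kM}K\to\check E^k$, $(\gamma,z)\mapsto\gamma\cdot\jmath(z)$, is the restriction of $\RR$ to $\check P$. By Lemma~\ref{l:gr}(ii) it is a surjective submersion, so the morphism is a weak equivalence. It is an isomorphism exactly when $\jmath$ is onto $\check E^k$.
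\end{proof}

\begin{thm}[Lie's theorems for HAs]\label{th:Lie}
Let $k\geq1$.
\begin{enumerate}[(I)]
\item Every $k$-th order groupoid has the same HA as a saturated, source-simply connected one, which is unique up to isomorphism.
\item If $\cH$ is source-simply connected and $\cH'$ is saturated, then every morphism of HAs $\cA^k(\cH)\to\cA^k(\cH')$ is induced by a unique morphism $\cH\to\cH'$.
\item A Lie HA is isomorphic to the HA of a $k$-th order groupoid if and only if its order-one reduction is an integrable Lie algebroid.
\end{enumerate}
Hence $\cA^k$ is an equivalence from the category of saturated, source-simply connected $k$-th order groupoids to the category of Lie HAs of order $k$ with integrable order-one reduction.
\end{thm}

\begin{proof}
We use Lie's first and second theorems for Lie algebroids \cite{MX00,MM02}.

(III) Necessity follows from Theorem~\ref{th:functor}. Conversely, let $\G$ be the source-simply connected groupoid of $A$. Proposition~\ref{p:action}(b) gives a normalized action on $E^k$, and Lemma~\ref{l:sat}(a) gives $E^k\simeq\cA^k(\cH_E)$. The groupoid $\cH_E$ is saturated and source-simply connected.

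(II) Let $\psi:E^k\to E'^k$ be the given morphism, and let $f:\G\to\G'$ integrate $\psi^1$. By \eqref{e:mor} and Lemma~\ref{l:act}(ii), $\psi$ is $\T^kf$-equivariant. Identify $\cH'$ with $\cH_{E'}$ by Lemma~\ref{l:sat}(b), and put
\[
F(\eta)=\big(\T^kf(\Phi(\eta)),\ \psi(\jmath(\alpha(\eta)))\big).
\]
This is a morphism of $k$-th order groupoids with $F^0=f$. The induced map sends $\RR(\gamma,z)=\gamma\cdot\jmath(z)$ to $\T^kf(\gamma)\cdot\psi(\jmath(z))=\psi(\gamma\cdot\jmath(z))$, so it equals $\psi$.

Conversely, let $F$ induce $\psi$. Then $F^0$ integrates $\psi^1$, so $F^0=f$. On objects $F$ equals $\psi\circ\jmath$, and $\Phi'\circ F=\T^kf\circ\Phi$. Thus $F$ is given by the formula above.

(I) Existence follows from the proof of (III), and uniqueness from (II).
\end{proof}

Accordingly, we call a Lie HA \emph{integrable} if $A$ is integrable. By Lemma~\ref{l:sat}(b), all source-simply connected $k$-th order groupoids with a given HA are Morita equivalent.

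\begin{cor}[order two]\label{cor:two}
A saturated second-order groupoid is a VB-groupoid over $\G$ with a morphism to $\T\G$ that is the identity on $\G$ and bijective on the cores. If a Lie HA of order two is integrable, then the VB-algebroid morphism $\Psi:D\to\T A$ assigned to it in \cite[Corollary~3.27]{Rot24} is integrated by $\cH_E\to\T\G$.
\end{cor}

\begin{proof}
Graded bundles with all fibre coordinates of weight two are vector bundles, and their morphisms are linear. The natural map $[c]_1\mapsto[t\mapsto c(t^2/2)]_2$ identifies $\T\G$ with $\Tc^2\G$. This gives the first claim.

Let $C=\check E^2$. The morphism $\Psi$ is fibrewise bijective, so $D$ is the algebroid of an action of $\T A$ on $C$. In the notation of \cite{Rot24}, the section $\T s$ acts by the derivation $\Box_s=[\lift{s}{0},\cdot\,]$, and the core section of $s$ acts by $\pa s=\frac12\lift{s}{-2}$. Under the above identification these two sections become $t^0s$ and $\frac12t^2s$. So $D$ is the Lie algebroid of $\cH_E$.
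\end{proof}

\begin{ex}\label{ex:semigroups}
Let $G$ be a simply connected Lie group with simple Lie algebra $\g$. Consider the Lie HAs with $A=\g$ for which $\theta$ is onto. Such a HA is $\T^kG/\cH$, where $\cH$ is the stabilizer of $0$. This subgroup contains $G$ and is preserved by all $h_t$, so it is connected. Its Lie algebra has the form $\g\oplus\bigoplus_{j=1}^kt^j\mathfrak s_j$, where $\mathfrak s_1=0$ by normalization. Each $\mathfrak s_j$ is an ideal, hence $0$ or $\g$, and $[\mathfrak s_i,\mathfrak s_j]\subset\mathfrak s_{i+j}$ for $i+j\leq k$. Therefore
\[
\Sigma=\{0\}\cup\{j:\mathfrak s_j=\g\}\cup\{k+1,k+2,\dots\}
\]
is closed under addition, that is, it is a numerical semigroup.

Conversely, let $\Sigma$ be a numerical semigroup that omits $1$ and contains all integers above $k$. Then $\exp\big(\bigoplus_{j\in\Sigma,\,2\leq j\leq k}t^j\g\big)\rtimes G$ is a $k$-th order groupoid. By \eqref{e:grE}, its HA has one copy of $\g$ in each weight missing from $\Sigma$, and nothing else. So these semigroups classify the HAs in question.
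\end{ex}

\subsection{HAs as quotients of higher tangent bundles}

\begin{df}
A \emph{subalgebroid} of a Lie HA $E^k\to M$ is a graded subbundle $Q\to M$ such that $Q^1\subset A$ is a Lie subalgebroid and all lifts $\lift{s}{-j}$ of sections of $Q^1$ are tangent to $Q$. By \eqref{e:Lie}, it is again a Lie HA.

A \emph{reduction map} is a morphism of HAs $\RR:Q\to E^k$ which is a surjective submersion and for which $\RR^1$ is fibrewise bijective. We then call $E^k$ a \emph{quotient} of $Q$.
\end{df}

Let $Q$ be a subalgebroid of $\T^kN$ and $\RR:Q\to E^k$ a reduction map onto a Lie HA. Then $Q^1$ is an involutive distribution on $N$, and inverting $\RR^1$ on the fibres gives an action of $A$ on $\RR^0:N\to M$. We call $\RR$ \emph{complete} if this action is complete. The model is the map $\T^k\G^\alpha\to\cA^k(\G)$ given by right translations.

The following lemma lets us treat non-integrable algebroids.

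\begin{lem}\label{l:cover}
Every Lie HA $E^k$ is a quotient of a Lie HA $E'^k$ whose order-one reduction is integrated by a Hausdorff, source-simply connected Lie groupoid.
\end{lem}

\begin{proof}
Local integration \cite{CF03,CMS20} provides a neighbourhood $U\subset A$ of the zero section and a fibrewise bijective Lie algebroid morphism $\pi:\F\to A$, the Maurer--Cartan form. Here $\F\subset\T U$ is the vertical bundle of $U\to M$, and the base map $p:U\to M$ of $\pi$ is the identity on the zero section. After shrinking $U$, we may assume that $p$ is a submersion and that the fibres of $U\subset A$ are balls. Then $U\times_MU\tto U$ is a Hausdorff, source-simply connected groupoid integrating $\F$. For $s\in\Sec(A)$, let $\tilde s$ be the section of $\F$ that is $\pi$-related to $s$.

Consider the graded bundle $W=E^k\times_{\T^kM}\T^kU$ over $U$, formed with $\T^kp$. Put
\[
\kappa'_{(e,\nu)}(b)=\big(\kappa^k_e(\T^k\pi(b)),\ \kappa^k_U(b)\big),\qquad b\in(\T^k\F)_\nu .
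\]
This sends $t^j\tilde s$ to the pair $(\lift{s}{-j},\lift{\tilde s}{-j})$. By \eqref{e:Lie}, these pairs are tangent to $W$ and define an action of $\T^k\F$ on $W\to\T^kU$. The action is compatible with the maps $h_t$.

Embed $\F$ in $W^1=A\times_{\T M}\T U$ by $v\mapsto(\pi(v),v)$, and let $E'^k\subset W$ be the preimage of $\F$. Both components of the embedding are Lie algebroid morphisms. Hence the embedding intertwines $\kappa_\F$ with the order-one reduction of $\kappa'$. It follows that $\kappa'$ is tangent to $E'^k$ and makes it a Lie HA with order-one reduction $\F$.

The projection $E'^k\to E^k$ satisfies \eqref{e:mor}. It covers $p$, equals $\pi$ in weight one, and induces the surjection $E^k_{(j)}\times_{\T M}\T U\to E^k_{(j)}$ in each weight $j\geq2$. By Lemma~\ref{l:gr}(ii) it is a reduction map.
\end{proof}

\begin{thm}\label{th:real}
(a) A skew HA of order $k$ is Lie if and only if it is a quotient of a subalgebroid of $\T^kN$ for some manifold $N$.

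(b) A Lie HA is integrable if and only if it is such a quotient by a complete reduction map. In this part $N$ may be non-Hausdorff, but the leaves of the distribution on $N$ are required to be Hausdorff.
\end{thm}

\begin{proof}
\emph{Step A: quotients are Lie.} Let $\RR:Q\to E^k$ be a reduction map from a Lie HA. Each $s\in\Sec(A)$ is $\RR^1$-related to a unique $\tilde s\in\Sec(Q^1)$. The map $s\mapsto\tilde s$ is injective and preserves brackets, so $A$ is a Lie algebroid. By \eqref{e:mor}, $\lift{\tilde s}{-j}$ is $\RR$-related to $\lift{s}{-j}$. Likewise $\lift{(\sharp\tilde s)}{-j}$ is $\T^k\RR^0$-related to $\lift{(\sharp s)}{-j}$. Since $\RR$ is onto, both conditions \eqref{e:Lie} pass from $Q$ to $E^k$.

\emph{Step B: the integrable case.} Let $E^k=\cA^k(\cH)$, with $K$, $P$ and $\RR$ as in Theorem~\ref{th:functor}. Identify $K$ with $\gr K$ and embed each $K_{(j)}$ in a trivial bundle $M\times\R^n$. Writing $z_j\in\R^n$ for the components of $z\in K$, define
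\[
\epsilon:K\to\T^k_0\R^n,\qquad\epsilon(z)=\Big[t\mapsto\sum_{j=2}^kt^jz_j\Big]_k .
\]
Put $N=\G\times\R^n$. By Lemma~\ref{l:gr}(i), the map
\[
P\times\R^n\to\T^kN,\qquad(\gamma,z,v)\mapsto(\gamma,v+\epsilon(z)),
\]
is an embedding onto a graded subbundle $Q\to N$. Since $K^1=0$, the distribution $Q^1$ is tangent to the submanifolds $\G^\alpha_x\times\{v\}$ and has them as leaves. It is spanned by the right-invariant vector fields $\tilde s$, $s\in\Sec(A)$.

The lift $\lift{\tilde s}{-j}$ on $\T^kN$ is the right-invariant vector field of $t^js$ on the factor $\T^k\G$. It generates left multiplication, which preserves $Q$. So $Q$ is a subalgebroid.

The map $Q\to E^k$, $(\gamma,z,v)\mapsto\RR(\gamma,z)$, is a surjective submersion covering $(g,v)\mapsto\beta(g)$. Its order-one reduction is right translation to the units, because $\RR(\gamma,0)=\theta(\gamma(\gamma^0)^{-1})$. It is compatible with the anchors and $\T^k\G$-equivariant, so it relates $\lift{\tilde s}{-j}$ to $\lift{s}{-j}$. Hence it is a reduction map. It is complete, because every $A$-path is the right derivative of a curve with a prescribed initial point.

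\emph{Step C: the general case.} Given any Lie HA, apply Theorem~\ref{th:Lie}(III) and Step B to the HA $E'^k$ of Lemma~\ref{l:cover}, and compose the two reduction maps. The resulting manifold $N$ is Hausdorff. This proves (a).

It remains to prove that a complete reduction map forces $A$ to be integrable. Such a map gives a complete action of $A$ on a surjective submersion, with all maps $A_x\to\T_yN$ injective. So $A$ is integrable by a theorem of Crainic and Fernandes, recalled in Lemma~\ref{l:CF}.
\end{proof}

\subsection{Morphism \texorpdfstring{$\Theta^k:A^{[k]}\to E^k$}{Theta}}

We recall the construction of \cite[Definition~3.1]{Rot24}. One restricts $\kappa^k$ to the jets $[t\mapsto t\,a(t)]_k$ and to vertical vectors on $E^k$. One then projects the former to $[a]_{k-1}\in\T^{k-1}A$ and the latter to the linearisation of $E^k$. A point $e\in E^k$ is regarded as the image of $\Delta(e)$ in the linearisation. The relation $\Theta^k$ is the part of the projected relation lying in $A^{[k]}\times E^k$. By \cite[Theorem~3.2]{Rot24}, for a Lie HA it is the graph of a morphism of graded bundles, equal to $\id_A$ in order one.

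In particular, if an $A$-path $a$ with base curve $a^0$ and a point $e\in E^k$ satisfy
\begin{equation}\label{e:Euler}
\sharp^k(e)=[a^0]_k,\qquad\kappa^k_e\big([t\mapsto t\,a(t)]_k\big)=\Delta(e),
\end{equation}
then $\Theta^k([a]_{k-1})=e$. Note that a morphism of HAs $\psi$ takes a solution $(a,e)$ of \eqref{e:Euler} to the solution $(\psi^1\circ a,\psi(e))$.

\begin{thm}[{Conjecture~3.5 of \cite{Rot24}}]\label{th:Theta}
For every Lie HA, $\Theta^k:A^{[k]}\to E^k$ is a morphism of HAs. Moreover, every Lie algebroid morphism $f:B\to A$ is the order-one reduction of exactly one morphism of HAs $B^{[k]}\to E^k$, namely $\Theta^k\circ f^{[k]}$.
\end{thm}

\begin{proof}
Suppose first that $A$ is integrable, and take the action of Proposition~\ref{p:action}(b). Let $a=\dot gg^{-1}$ with $g(0)=1_x$, and let $e=\theta([g]_k)$. Then $\sharp^k(e)=[a^0]_k$ and
\[
h_u(e)=[t\mapsto g(ut)]_k\cdot0_x=[t\mapsto g(ut)g(t)^{-1}]_k\cdot e .
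\]
Differentiating at $u=1$ gives \eqref{e:Euler}. Hence $\Theta^k=\theta$, which is a morphism by Proposition~\ref{p:action}(a).

In general, take the reduction map $\RR:E'^k\to E^k$ of Lemma~\ref{l:cover}, with $\RR^1=\pi:\F\to A$, and let $\Theta'$ be the canonical map of $E'^k$. Near $t=0$, every $A$-path has the form $a=\pi\circ a'$ for an $\F$-path $a'$. So $\pi^{[k]}$ is onto. By the first case, $(a',\Theta'([a']_{k-1}))$ solves \eqref{e:Euler}, and hence so does its image under $\RR$. Therefore
\[
\Theta^k\circ\pi^{[k]}=\RR\circ\Theta' .
\]
Both $\pi^{[k]}$ and $\RR\circ\Theta'$ are morphisms of HAs with order-one reduction $\pi$. Since $\pi^{[k]}$ is onto and $\T^k\pi$ is fibrewise bijective, $\Theta^k$ satisfies \eqref{e:mor}.

We have also shown that $(a,\Theta^k([a]_{k-1}))$ solves \eqref{e:Euler} for every $A$-path $a$. Hence
\begin{equation}\label{e:nat}
\psi\circ\Theta^k=\Theta^k\circ(\psi^1)^{[k]}
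\end{equation}
for every morphism $\psi$ of Lie HAs. For the prolongation of an integrable algebroid, $\Theta^k=\theta$ is the identity. Applying \eqref{e:nat} to the surjection $\pi^{[k]}$ shows that $\Theta^k$ is the identity for every prolongation. For $\psi:B^{[k]}\to E^k$, equation \eqref{e:nat} now reads $\psi=\Theta^k\circ(\psi^1)^{[k]}$.
\end{proof}

\subsection{Variational calculus}

We work in the following setting; compare \cite[Section~5]{JR18}. A curve $e:[0,1]\to E^k$ is \emph{admissible} if $\sharp^k\circ e=\jet^ke^0$. A curve $b$ in $A$ over $e^0$ generates the \emph{variation} $\delta_be=\kappa^k_e(\jet^kb)$. An admissible curve is a \emph{trajectory} of a Lagrangian $L:E^k\to\R$ if
\[
\int_0^1\dd L(\delta_be)\,\dd\tau=0
\]
for all $b$ supported in $(0,1)$. A \emph{homotopy} is a smooth family $e_u$ of admissible curves such that $\pa_ue_u=\delta_{b_u}e_u$ for a smooth family $b_u$ vanishing at $\tau=0,1$. For $x\in M$ put
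\[
Z_x=\{z\in E^k_x: z^1=0,\ \sharp^k(z)=0_x\}.
\]

\begin{thm}\label{th:var}
Let $E^k$ be an integrable Lie HA, and let $\G$ be the source-simply connected groupoid of $A$.
\begin{enumerate}[(a)]
\item The formula
\begin{equation}\label{e:dec}
e(\tau)=\jet^kg(\tau)\cdot z(\tau)
\end{equation}
is a bijection between admissible curves with $e^0(0)=x$ and pairs $(g,z)$, where $g$ is a curve in $\G^\alpha_x$ starting at $1_x$ and $z$ is a smooth curve in $E^k_x$ with values in $Z_x$.
\item Two admissible curves are homotopic if and only if they have the same curve $z$ and the same end point $g(1)$.
\item The curve $e$ is a trajectory of $L$ if and only if $g$ solves the classical Euler--Lagrange equations of the time-dependent Lagrangian
\[
L_z(\tau,\gamma)=L(\gamma\cdot z(\tau)),\qquad\gamma\in\T^k(\G^\alpha_x).
\]
\end{enumerate}
\end{thm}

\begin{proof}
(a) The arrow $\jet^kg(\tau)$ goes from $0_x$ to $\jet^k(\beta\circ g)(\tau)$, so \eqref{e:dec} is admissible. In order one the action is given by \eqref{e:can}. Hence, for any curve $z$ with $\sharp^kz=0_x$, the curve \eqref{e:dec} satisfies $e^1=\dot gg^{-1}$ if and only if $z^1=0$. Now let $e$ be admissible. Then $e^1$ is an $A$-path, so it determines $g$. The curve $z=(\jet^kg)^{-1}\cdot e$ is then the only possible choice, and it lies in $Z_x$.

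(b) Let $g_u$ be a family of curves in $\G^\alpha_x$, and put $b_u=(\pa_ug_u)g_u^{-1}$. The right derivative of $u\mapsto\jet^kg_u(\tau)$ is $\jet^kb_u(\tau)$. Therefore, for a fixed curve $z$,
\begin{equation}\label{e:variation}
\pa_u(\jet^kg_u\cdot z)=\delta_{b_u}(\jet^kg_u\cdot z).
\end{equation}
Since $\G^\alpha_x$ is simply connected, this proves sufficiency.

Conversely, let $(e_u,b_u)$ be a homotopy with $e_0=\jet^kg\cdot z$. Projecting the homotopy equation to $M$ shows that each $u\mapsto b_u(\tau)$ is an $A$-path. Define $g_u$ by $(\pa_ug_u)g_u^{-1}=b_u$ and $g_0=g$. The end points of $g_u$ do not depend on $u$. By \eqref{e:variation}, both $u\mapsto e_u(\tau)$ and $u\mapsto\jet^kg_u(\tau)\cdot z(\tau)$ are lifts of the $\T^kA$-path $u\mapsto\jet^kb_u(\tau)$. They start at the same point, so they coincide.

(c) Every curve $b$ supported in $(0,1)$ comes from a compactly supported variation $g_u$ of $g$, and conversely. By \eqref{e:variation}, $\int\dd L(\delta_be)\,\dd\tau$ is the first variation of $\int L_z(\tau,\jet^kg_u)\,\dd\tau$.
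\end{proof}

For a prolongation each $Z_x$ is a point, and (c) is the reduction theorem of \cite{JR13,Mtz15}. In general, $z$ plays the part of the advected parameters of \cite{HMR98}.

\begin{rem}
Locally in time, trajectories are classical for every Lie HA. Indeed, in the notation of Lemma~\ref{l:cover}, write $e^1=\pi(\dot\nu)$ on a short interval, where $\nu$ is a curve in a leaf of $\F$. Then $e'=(e,\jet^k\nu)$ is admissible in $E'^k$, and $\pi$ matches the generators of variations of $e'$ with those of $e$. So on this interval $e$ is a trajectory of $L$ if and only if $e'$ is a trajectory of the pullback of $L$, and part (c) applies to $e'$.
\end{rem}

\subsection{HAs and ordinary Lie groupoids}

Theorem~\ref{th:real} enlarges the base. One may ask whether the bundles $\cA^k(\G')$ over the given base already produce all integrable Lie HAs, in the manner of the examples in \cite[Section~6]{JR18}.

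\begin{thm}\label{th:Ado}
(a) Let $E^k$ be a Lie HA such that $A$ is transitive and integrable. There are a Lie groupoid $\G'\tto M$, a subalgebroid $Q\subset\cA^k(\G')$ and a reduction map $Q\to E^k$ covering $\id_M$.

(b) For every $k\geq2$ there is an integrable Lie HA $E^k\to M$ such that, for every Lie algebroid $B\to M$, no subalgebroid of $B^{[k]}$ has a reduction map to $E^k$ covering $\id_M$.
\end{thm}

\begin{proof}
(a) Take the action of Proposition~\ref{p:action}(b). In each weight, $\sharp^k\circ\theta=\T^k\beta$ induces the surjective map $\sharp:A\to\T M$. So $\sharp^k:\check E^k\to\Tc^kM$ is a submersion, and $Z=\bigcup_xZ_x$ is a graded bundle. For $j\geq2$, its component $Z_{(j)}$ is the kernel of $E^k_{(j)}\to\T M$. It follows that
\begin{equation}\label{e:span}
E^k_{(j)}=(\gr\theta)(A)+Z_{(j)} .
\end{equation}
The subgroupoid $\G\subset\T^k\G$ acts on $Z$ by graded isomorphisms of the fibres. Hence it acts linearly on $V=\bigoplus_{j=2}^k\cP_j(Z)^*$. Let $\mathrm{ev}_j(z)\in\cP_j(Z)^*$ be evaluation at $z$, and put
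\[
\epsilon(z)=\Big[t\mapsto\sum_jt^j\,\mathrm{ev}_j(z)\Big]_k\in\T^k_0V_x,\qquad z\in Z_x .
\]
This map is $\G$-equivariant, and it is an embedding by Lemma~\ref{l:gr}(i).

Let $\G'$ be the semidirect product of $\G$ and $V$. Its arrows are the pairs $(g,v)$ with $v\in V_{\alpha(g)}$, and $(g_1,v_1)(g_2,v_2)=(g_1g_2,g_2^{-1}v_1+v_2)$. Then $\cA^k(\G')_x=\cA^k(\G)_x\times\T^k_0V_x$. By \eqref{e:can}, an element $\gamma\in\T^k\G$ acts by
\[
(\delta,w)\mapsto\big(\gamma\delta(\gamma^0)^{-1},\gamma^0w\big).
\]
So $Q=\cA^k(\G)\times_M\epsilon(Z)$ is a subalgebroid with $Q^1=A$. The map $(\delta,\epsilon(z))\mapsto\delta\cdot z$ is a $\T^k\G$-equivariant morphism $Q\to E^k$, equal to the identity in order one. By \eqref{e:span} it is a reduction map.

(b) Let $\Lambda$ be a torsion-free cocompact lattice in $\mathrm{Sp}(4,\R)$ \cite{Bor63}. Then $X=\Lambda\backslash\mathrm{Sp}(4,\R)/\mathrm U(2)$ is a compact aspherical Kähler manifold, and its Kähler form $\omega$ is not exact. Margulis' vanishing theorem for lattices of higher rank states that $H^1(\Lambda,W)=0$ for every finite-dimensional real representation $W$ (\cite[Chapter~IX]{Mar91}, see also \cite[Theorem~1]{Sta02}). Hence every non-zero parallel section of a flat vector bundle over $X$ spans a flat direct summand.

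Let $M=X\times\R$, with coordinate $r$ on $\R$. Let $A$ be the sum of the tangent bundle of the foliation by the slices $X\times\{r\}$ and a trivial line bundle, with bracket
\[
[(v,f),(w,g)]=\big([v,w],\ v(g)-w(f)+r\,\omega(v,w)\big).
\]
The leaves have trivial $\pi_2$, so all monodromy groups vanish and $A$ is integrable \cite{CF03}. Let $E^k=A\times_{\T M}\T^kM$ be the HA of Example~\ref{ex:basic}(c).

Suppose that a subalgebroid $Q\subset B^{[k]}$ has a reduction map to $E^k$ over $\id_M$. In order one, this identifies $A$ with the Lie subalgebroid $Q^1\subset B$. In weight two, the anchor of $E^k$ is onto, so the anchor of $Q$ is onto as well. The latter is a restriction of the anchor of $B$, so $B$ is transitive.

Let $\mathfrak b$ be the kernel of the anchor of $B$, and choose $\zeta\in\Sec(B)$ with anchor $\pa_r$. Put $c=(0,1)$, and $\hat v=(v,0)$ for a vector field $v$ on $X$. Then
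\begin{equation}\label{e:curv}
[\hat v,\hat w]-\widehat{[v,w]}=r\,\omega(v,w)\,c,\qquad[\hat v,c]=0 .
\end{equation}
Hence $\nabla_v=[\hat v,\cdot\,]$ is a flat connection on $\mathfrak b|_{r=0}$, and $c$ is a non-zero parallel section. The section $\chi(v)=[\zeta,\hat v]$ has zero anchor and is $C^\infty(X)$-linear in $v$. So $\chi$ restricts to a one-form on $X$ with values in $\mathfrak b|_{r=0}$. Apply $[\zeta,\cdot\,]$ to the first identity in \eqref{e:curv} and set $r=0$. The Jacobi identity gives
\[
\dd_\nabla\chi=\omega\otimes c .
\]
Choose a parallel linear form $\ell$ on $\mathfrak b|_{r=0}$ with $\ell(c)=1$. Then $\omega=\dd(\ell\circ\chi)$, a contradiction.
\end{proof}

\subsection{Final remarks and questions}

Everything above concerns Lie HAs. For almost Lie HAs the lifts do not define an action, and we do not know what the global objects should be.

Theorem~\ref{th:Ado} raises the question of which Lie algebroids satisfy the conclusion of part (a). The proof of part (b) shows that, for $k\geq2$, such an algebroid must embed in a transitive one over the same base. We do not know whether this is sufficient.

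In discrete mechanics $\T^kM$ is replaced by $M^{k+1}$, and $\cA^k(\G)$ by the manifold of composable $k$-tuples in $\G$. It would be interesting to know which higher-order groupoids have discrete models of this kind.

\section{Appendix}

\subsection{Morphisms of graded bundles}

\paragraph{Proof of Lemma~\ref{l:gr}.}
(i) Let $y_w$ and $y'_w$ be the vectors of coordinates of weight $w$ on $E$ and $F$. Then
\[
f^*y'_w=f_w(x)\,y_w+R_w(x,y_1,\dots,y_{w-1}),
\]
where $f_w$ is the matrix of $\gr f$ in weight $w$. If all $f_w$ are invertible, these equations can be solved for $y_1,y_2,\dots$ in turn. If they are injective, choose locally a graded vector bundle $V$ spanned by coordinate directions complementary to their images. In the chart, $(e,v)\mapsto f(e)+v$ is then an isomorphism from $E\times_MV$ to $F$, which restricts to $f$ on $E$.

(ii) Necessity follows by looking at $\T f$ along the zero section. Conversely, near a point of the base of $E$, complete $f$ by base functions and homogeneous fibre coordinates to a morphism whose base map is an open embedding and whose $\gr$ is bijective. By (i), $f$ is then, locally over the base, the projection of a product of graded bundles onto a factor. All the claims follow from this local form.

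(iii) This is the splitting theorem of \cite{BGG16}. Right inverses of the maps $\cP_j(E)\to E_{(j)}^*$ define a morphism $E\to\gr E$ inducing the identity on $\gr E$. It is an isomorphism by (i). \qed

\subsection{Complete actions}

\paragraph{Proof of Lemma~\ref{l:act}.}
(i) On the manifold $Y=\{(\gamma,e)\in\cL\times E:\beta(\gamma)=\mu(e)\}$ consider the vectors $(v\gamma,\kappa_e(v))$, where $v\in D_{\mu(e)}$ and $v\gamma$ is its right translate. By the axioms of an action they form an involutive distribution. Each leaf projects to a source fibre of $\cL$ by a local diffeomorphism. By completeness this projection lifts all paths, so it is a covering, and hence a diffeomorphism.

Thus each leaf meets the transversal $\{(1_{\mu(e)},e)\}\simeq E$ exactly once, and the projection $Y\to E$ along the leaves is smooth. Define $\gamma^{-1}\cdot e$ to be the image of $(\gamma,e)$. The translations $(\gamma,e)\mapsto(\gamma\gamma',e)$ take leaves to leaves, so this is an action. Its derivative is $\kappa$. Uniqueness follows from (ii).

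(ii) One direction follows by differentiation. For the other, let $\gamma(u)$ be a curve in a source fibre starting at a unit. The curves $\psi(\gamma(u)\cdot e)$ and $f(\gamma(u))\cdot\psi(e)$ are lifts of the same path with the same initial point, so they coincide. \qed

\medskip
The last lemma is a case of \cite[Corollary~7]{CF04}; see also \cite{Alv20}. We include a proof because we allow a non-Hausdorff total space.

\begin{lem}\label{l:CF}
Let a Lie algebroid $A$ act completely on a surjective submersion $p:N\to M$. Suppose that all maps $A_{p(y)}\to\T_yN$ are injective and that the orbits are Hausdorff. Then $A$ is integrable.
\end{lem}

\begin{proof}
Lifts of $A$-paths stay in orbits, so they are unique. An $A$-homotopy is a Lie algebroid morphism $\T[0,1]^2\to A$ vanishing along two opposite sides. It induces a flat Ehresmann connection on the pullback of $p$ to the square, and all paths lift to this connection. So its leaves are graphs over the square. Consequently, homotopic $A$-paths have lifts with the same end points.

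Suppose that $A$ is not integrable. By \cite[Theorem~4.1]{CF03} there are non-zero vectors $v_n\in A_{x_n}$, with $\sharp v_n=0$ and $v_n\to0_x$, such that each constant path $v_n$ is homotopic to the zero path. Every lift of $v_n$ is then a loop.

Choose points $y_n\to y$ with $p(y_n)=x_n$. Choose a frame of $A$ near $x$, acting by vector fields $X_i$, and let $c_n\neq0$ be the vector of components of $v_n$. In a chart around $y$, the map
\[
(c,y')\longmapsto\Big(\exp\big(\textstyle\sum c^iX_i\big)(y'),\ y'\Big)
\]
is an immersion at $(0,y)$, so it is injective near that point. But it takes the same value at $(c_n,y_n)$ and at $(0,y_n)$, a contradiction.
\end{proof}

\end{document}
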